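\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Links of modules and the failure of bounded tests for Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{quest}[thm]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
We show that Rees algebras over regular rings are not controlled by a number of powers that is bounded in terms of the dimension. For every $N$ we construct a smooth curve in $\PP^3$ whose ideal $P$ satisfies $P^n=P^{(n)}$ if and only if $n\leq N$, as well as modules of every rank with the analogous property. In three variables, we show that every finite or cofinite set of positive integers is the set of exponents $n$ for which $I^n$ is not integrally closed, for some $\m$-primary ideal $I$. The same construction disproves Itoh's conjecture on the third normal Hilbert coefficient.
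\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring of dimension $d$, and let $E$ be a finite $R$-module with a rank, for instance an ideal of positive grade. The Rees algebra $\cR(E)=\bigoplus_{n\geq 0}E^n$ collects all the powers of $E$. Asking it to be Cohen-Macaulay, normal or factorial therefore imposes conditions on infinitely many modules. The purpose of this work is to decide whether, over a regular ring, the behavior of the first few powers governs that of all the others.

Much of the theory suggests that it does. The Cohen-Macaulayness criteria of Johnson and Ulrich \cite{JU} and of Goto, Nakamura and Nishida \cite{GNN} involve the depths of at most $d-1$ powers of an ideal. Using the generic Bourbaki ideals of \cite{SUV}, Costantini \cite{Cos} obtained criteria of the same kind for a module to be of linear type or to have a Cohen-Macaulay Rees algebra. However, these results need further assumptions on local numbers of generators, residual intersections or reduction numbers. Without such assumptions, one is led to the following problems. We write $P^{(n)}$ for symbolic powers and $\ol{I}$ for integral closures, and $\ol{e}_3$ is the third normal Hilbert coefficient (see Section~\ref{Prelim}).

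\begin{quest}\label{Q}
Let $(R,\m)$ be a regular local ring of dimension $d$.
\begin{itemize}
\item[(a)] Is there an integer $N$, depending only on $d$, such that every prime ideal $P$ with $P^n=P^{(n)}$ for $n\leq N$ satisfies $P^n=P^{(n)}$ for all $n$?
\item[(b)] Is there an integer $N$, depending only on $d$, such that $\cR(I)$ is normal whenever $I^n$ is integrally closed for $n\leq N$?
\item[(c)] Let $d\geq 3$ and let $J$ be a parameter ideal with $\ol{e}_3(J)=0$. Is $\ol{J^{n+2}}=J^n\ol{J^2}$ for all $n\geq 0$?
\end{itemize}
\end{quest}

Question (a) has its origin in work of Huneke \cite{Hun86}, who showed that $N=2$ works when $d=3$; see the survey \cite{DDGHN} for the problem of comparing ordinary and symbolic powers. For perfect homogeneous ideals of height two that are complete intersections on the punctured spectrum, $N=d-1$ works \cite{CFG}. For squarefree monomial ideals, Monta\~no and N\'u\~nez-Betancourt gave a finite test in terms of the number of generators \cite{MN}. Depths of powers of monomial ideals can behave arbitrarily \cite{HNTT}, but the ideals constructed there are not radical.

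In (b), Zariski's theory of complete ideals gives $N=1$ when $d=2$, and Reid, Roberts and Vitulli proved that $N=d-1$ works for monomial ideals \cite{RRV}. Recent sufficient conditions for the normality of ideals and modules can be found in \cite{EGHU}.

A positive answer to (c) was conjectured by Itoh in 1992, for all analytically unramified Gorenstein local rings \cite{Itoh}. It would imply that the associated graded ring of the filtration $\{\ol{J^n}\}$ is Cohen-Macaulay. Itoh proved the case $\ol{J}=\m$, and further partial results appear in \cite{CPR} and \cite{KM}.

We prove that all three questions have a negative answer, each in the smallest dimension in which this is possible. Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Our ideals are homogeneous, so the statements are unchanged after localizing at the homogeneous maximal ideal $\m$.

\begin{thm}\label{A}
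For every $N\geq 1$ there is a smooth irreducible curve in $\PP^3$ whose ideal $P\subset k[x_0,\ldots,x_3]$ satisfies
$$P^n=P^{(n)} \quad\Longleftrightarrow\quad n\leq N.$$
A homogeneous prime with this property exists in every polynomial ring over $k$ of dimension $d\geq 4$, in every height $c$ with $2\leq c\leq d-2$.
\end{thm}

\begin{thm}\label{B}
Let $R=k[x,y,z]$ and let $\Sigma$ be a set of positive integers. There is an $\m$-primary homogeneous ideal $I$ such that
$$\Sigma=\{\,n\geq 1 \mid I^n \text{ is not integrally closed}\,\}$$
if and only if $\Sigma$ is finite or cofinite. In this case $I$ can be chosen with $\ol{e}_3(I)=0$. In particular, Itoh's conjecture is false.
\end{thm}

Theorem~\ref{A} does not cover primes of height $d-1$, which form the direct generalization of the situation in \cite{Hun86}. It also does not exclude bounds that depend on the number of generators of $P$.

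The paper is organized as follows. Section~\ref{Prelim} collects the facts we need on powers of modules, links and integral closures.

In Section~\ref{SecLinks} we attach to a smooth space curve $Y$ a module $E$ of any given rank, which in rank one is the ideal of a link of $Y$. The powers of $E$ are filtered by the pluricanonical sheaves of $Y$ (Lemma~\ref{filtration}). The relation between powers of an ideal and canonical modules of its links and residual intersections is classical \cite{PS,Ulr}. What we exploit is that the resulting condition on $Y$ depends only on the line bundle $\cO_Y(1)$, so that it survives projection to $\PP^3$. This leads to Theorem~\ref{modules}, whose rank one case gives Theorem~\ref{A}.

Section~\ref{SecNormal} treats $\m$-primary ideals in three variables. Theorem~\ref{transfer} shows that the failure of projective normality of any linear system without base points of positive degree on a curve is reproduced exactly by the modules $\ol{I^n}/I^n$ of such an ideal. The shape of our ideals is modeled on the example of Huckaba and Huneke \cite{HH}, which followed work of Cutkosky \cite{Cut} and is built from a plane cubic. We then deduce Theorem~\ref{B}, and we end with an explicit counterexample to Itoh's conjecture whose Rees algebra is normal (Proposition~\ref{explicit}).

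\section{Preliminaries}\label{Prelim}

In this section $R$ is a standard graded polynomial ring over $k$ in at least three variables, with homogeneous maximal ideal $\m$ and quotient field $Q$.

\subsection{Powers of modules}

Let $E$ be a finite, graded, torsion-free $R$-module. The Rees algebra $\cR(E)$ is the $R$-subalgebra of the symmetric algebra of $E\otimes_RQ$ generated by $E$, and $E^n$ is its $n$th component. Products of submodules of $E$ are taken inside $\cR(E)$. The word \emph{degree} always refers to the grading that comes from $R$, and depths are computed with respect to $\m$.

For a coherent sheaf $\cF$ on $\operatorname{Proj}R$ we write $H^i_*(\cF)=\bigoplus_{t\in\mathbb{Z}}H^i(\cF(t))$. If $M$ is a finite, graded, torsion-free module, there is an exact sequence
$$0\to M\to H^0_*(\widetilde M)\to H^1_\m(M)\to 0$$
and an isomorphism $H^1_*(\widetilde M)\cong H^2_\m(M)$. Hence $\depth M\geq 2$ if and only if $M=H^0_*(\widetilde M)$, and $\depth M\geq 3$ implies $H^1_*(\widetilde M)=0$.

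\subsection{Links of a space curve}

The following lemma is well known (see \cite{PS}). We include the argument, which works in every characteristic.

\begin{lemma}\label{general}
Let $Y\subset\PP^3$ be a smooth irreducible curve with homogeneous ideal $I_Y$ and ideal sheaf $\cI_Y$. Let $s\gg0$ and let $f_1,\ldots,f_4$ be general forms of degree $s$ in $I_Y$.
\begin{itemize}
\item[(a)] The forms $f_1,f_2$ are a regular sequence, they generate $\cI_Y$ at the generic point of $Y$, and $(f_1,f_2):I_Y$ is the ideal of a smooth irreducible curve.
\item[(b)] The forms $f_1,\ldots,f_4$ generate the sheaf $\cI_Y$.
\end{itemize}
\end{lemma}

\emph{Proof}. Let $B\to\PP^3$ be the blow-up of $Y$. For $s\gg0$, the forms of degree $s$ in $I_Y$ define a very ample linear system on the smooth threefold $B$. The fiber over $y\in Y$ is a line, and a form $f$ restricts to it as the linear form given by the class of $f$ in $\cI_Y\otimes k(y)$. Four general members of the system have no common point, so (b) follows from Nakayama's Lemma.

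By Bertini's Theorem, two general members meet in a smooth irreducible curve $\widetilde X$ that is not contained in the exceptional divisor. Then $\widetilde X$ contains no fiber. Hence it meets each fiber in at most one reduced point, and so it maps isomorphically onto a curve $X\neq Y$ in $\PP^3$. Since $\widetilde X$ meets only finitely many of the fibers over $Y$, the forms $f_1,f_2$ generate $\cI_Y$ at the generic point of $Y$. Thus $(f_1,f_2)$ is a generically reduced complete intersection supported on $X\cup Y$. It follows that $(f_1,f_2)=I_X\cap I_Y$ and $(f_1,f_2):I_Y=I_X$. $\blacksquare$

\subsection{Integral closures in three variables}

Let $R=k[x,y,z]$ and let $I$ be an $\m$-primary ideal. For $n\gg0$, the length $\lambda(R/\ol{I^n})$ agrees with the \emph{normal Hilbert polynomial}
$$\ol{P}_I(n)=\ol e_0(I)\binom{n+2}{3}-\ol e_1(I)\binom{n+1}{2}+\ol e_2(I)\,n-\ol e_3(I).$$
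Thus $\ol e_3(I)=0$ means that $\ol P_I(0)=0$. We will compute integral closures by means of the next lemma.

\begin{lemma}\label{valuations}
Let $p_1,\ldots,p_q$ be distinct points of $\PP^2$, and let $\mu_1,\ldots,\mu_q$ and $\delta$ be positive integers. For $n\geq1$, let $K_n\subseteq\m^{n\delta}$ be the graded subspace whose component of degree $n\delta+a$, for $a\geq 0$, consists of the forms with multiplicity at least $(n-a)\mu_i$ at every $p_i$.
\begin{itemize}
\item[(a)] $K_n$ is an integrally closed ideal.
\item[(b)] Let $W\subseteq [K_1]_\delta$ be a subspace and let $I=(W)+\m^{\delta+1}$. Then $\m^{n(\delta+1)}\subseteq I^n\subseteq K_n$, and
$$[I^n]_{n\delta+a}=W^{n-a}R_{a(\delta+1)}\qquad\text{for }0\leq a\leq n.$$
\end{itemize}
\end{lemma}

\emph{Proof}. For each $i$, choose coordinates with $p_i=(0:0:1)$, and let $v_i$ be the monomial valuation with $v_i(x)=v_i(y)=\mu_i+1$ and $v_i(z)=\mu_i$. A form $h$ has value $v_i(h)=\mu_i\deg h+\operatorname{mult}_{p_i}h$, and the value of a polynomial is the least value of its homogeneous components. Therefore
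$$K_n=\m^{n\delta}\cap\bigcap_i\{h\in R\mid v_i(h)\geq n\mu_i(\delta+1)\},$$
which proves (a).

For (b), note that $I^n=\sum_{j=0}^nW^{n-j}\m^{j(\delta+1)}$. In degree $n\delta+a$ only the terms with $j\leq a$ contribute. Since $W\subseteq R_\delta$, they are all contained in the term with $j=a$. This gives the formula, and the inclusions follow from it. $\blacksquare$

\section{Links of modules and depths of powers}\label{SecLinks}

In this section we work under the following assumptions.

\begin{set}\label{SetLink}
Let $R=k[x_0,\ldots,x_3]$ and let $Y\subset\PP^3$ be a smooth irreducible curve with canonical sheaf $\omega$. Let $e\geq1$, and let $f_1,\ldots,f_{e+1}\in I_Y$ be forms of degree $s\geq 6$. Assume that $f_1,f_2$ are a regular sequence and generate $\cI_Y$ at the generic point $\eta$ of $Y$. Put $b=s-4$, and define $U$ by the exact sequence
\begin{equation}\label{presU}
0\to R(-4)\xrightarrow{\ (f_1,\ldots,f_{e+1})^t\ }R(b)^{e+1}\to U\to0.
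\end{equation}
Thus $U$ has generators $T_1,\ldots,T_{e+1}$ of degree $-b$ and the single relation $\sum f_iT_i=0$. Let
$$E=U:I_Y=\{\,v\in U\otimes_RQ\mid I_Yv\subseteq U\,\}.$$
Denote by $\mathcal{U}$, $\cE$ and $\cE^n$ the sheaves associated with $U$, $E$ and $E^n$. Finally, let $\Omega_n=H^0_*(\omega^{n})$, and let $\Omega_1^n\subseteq\Omega_n$ be the span of all products of $n$ elements of $\Omega_1$.
\end{set}

The $f_i$ have no common factor, so the symmetric algebra $R[T]/(\sum f_iT_i)$ of $U$ is a domain. Hence $U$ is torsion-free of rank $e$, so that the definition of $E$ makes sense. Moreover, every $U^n$ has projective dimension at most one. Therefore
\begin{equation}\label{Un}
H^0_*(\widetilde{U^n})=U^n\qquad\text{and}\qquad H^1_*(\widetilde{U^n})=0.
\end{equation}
The module $E$ is a graded submodule of $f_1^{-1}U$, so it is finite and torsion-free of rank $e$. We first describe the quotient $E/U$ and the local structure of $E$.

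\begin{lemma}\label{structure}
In the situation of Setting~\ref{SetLink}, the following statements hold.
\begin{itemize}
\item[(a)] $E/U\cong\Omega_1$ as graded modules.
\item[(b)] Let $y$ be a point of $Y$, not necessarily closed, at which $f_1,f_2$ generate $\cI_Y$. Then $\cE_y$ is free with a basis $u,T_3,\ldots,T_{e+1}$ such that
$$\mathcal U_y=\cI_{Y,y}\,u\oplus\bigoplus_{i\geq3}\cO_yT_i.$$
\item[(c)] If the $f_i$ generate $\cI_Y$, then $\cE$ is locally free.
\item[(d)] If $e=1$, then $E$ is isomorphic to the ideal $(f_1,f_2):I_Y$, up to a shift in degree.
\end{itemize}
\end{lemma}

\emph{Proof}. (a) The module $U\otimes_RQ$ is torsion-free and injective, so
$$E/U=\operatorname{Hom}_R\big(R/I_Y,(U\otimes_RQ)/U\big)\cong\operatorname{Ext}^1_R(R/I_Y,U).$$
We have $\operatorname{Ext}^1_R(R/I_Y,R)=0$, and the $f_i$ annihilate $\operatorname{Ext}^2_R(R/I_Y,R)$. Hence \eqref{presU} identifies the last module with $\operatorname{Ext}^2_R(R/I_Y,R(-4))$. This is the graded canonical module of $R/I_Y$. It has depth two and its associated sheaf is $\omega$, so it equals $\Omega_1$. All these maps preserve degrees.

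(b) Trivialize $\cO(1)$ near $y$ and write $f_i=\alpha_if_1+\beta_if_2$ in $\cO_y=\cO_{\PP^3,y}$ for $i\geq3$. Put $T_1'=T_1+\sum_{i\geq 3}\alpha_iT_i$ and $T_2'=T_2+\sum_{i\geq 3}\beta_iT_i$. The relation of $U$ becomes $f_1T_1'+f_2T_2'=0$. With $u=T_1'/f_2=-T_2'/f_1$ we obtain the stated decomposition of $\mathcal U_y$. The ideal $\cI_{Y,y}$ has grade two, so $\cO_y:_Q\cI_{Y,y}=\cI_{Y,y}:_Q\cI_{Y,y}=\cO_y$. Hence $\cE_y=\cO_yu\oplus\bigoplus_{i\geq3}\cO_yT_i$.

(c) At a point outside $Y$ some $f_i$ is a unit, so $\cE=\mathcal U$ is free there. At a point of $Y$ two of the $f_i$ generate $\cI_Y$, and the proof of (b) applies to this pair.

(d) If $e=1$, then $U\cong(f_1,f_2)$ up to a shift. The claim follows because $R:_QI_Y=R$. $\blacksquare$\\

For $0\leq i\leq n$, let $\cF^i_n\subseteq\cE^n$ be the sheaf associated with $U^iE^{n-i}$. These sheaves form a filtration
$$\cE^n=\cF^0_n\supseteq\cF^1_n\supseteq\cdots\supseteq\cF^n_n=\widetilde{U^n}.$$
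The next lemma identifies its quotients. Here $T^\alpha$ denotes a monomial in $T_1,\ldots,T_{e+1}$.

\begin{lemma}\label{filtration}
In the situation of Setting~\ref{SetLink}, for $0\leq i<n$ multiplication induces an isomorphism
$$\bigoplus_{|\alpha|=i}\omega^{n-i}(ib)\,T^\alpha\ \xrightarrow{\ \sim\ }\ \cF^i_n/\cF^{i+1}_n.$$
\end{lemma}

\emph{Proof}. Multiplication by $T^\alpha$ gives a map $\cE^{\otimes(n-i)}(ib)\to\cF^i_n/\cF^{i+1}_n$. It vanishes on every tensor that has a factor in $\mathcal U$. By Lemma~\ref{structure}(a), it therefore factors through $(\cE/\mathcal U)^{\otimes(n-i)}(ib)=\omega^{n-i}(ib)$. The sum of these maps is surjective, because the $T^\alpha$ with $|\alpha|=i$ generate $U^i$.

The source is a locally free $\cO_Y$-module, so it suffices to prove injectivity at $\eta$. By Lemma~\ref{structure}(b) we have $\cR(\cE_\eta)=\cO_\eta[u,T_3,\ldots,T_{e+1}]$. In this ring consider the ideal
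$$\mathfrak t=(T_1,\ldots,T_{e+1})=(f_1u,f_2u,T_3,\ldots,T_{e+1}).$$
The stalk of $\cF^i_n$ at $\eta$ is the $n$th component of $\mathfrak t^i$. After inverting $u$, the ideal $\mathfrak t$ becomes a prime of height $e+1$ in a regular ring, with quotient $k(Y)[u,u^{-1}]$. It is generated by the $e+1$ elements $T_j$. Hence its associated graded ring is the polynomial ring over $k(Y)[u,u^{-1}]$ in the classes of the $T_j$. In particular, the elements $u^{n-i}T^\alpha$ with $|\alpha|=i$ are linearly independent over $k(Y)$ modulo $\mathfrak t^{i+1}$. This is the required injectivity. $\blacksquare$\\

We can now pass from the pluricanonical modules of $Y$ to the powers of $E$.

\begin{lemma}\label{lifting}
In the situation of Setting~\ref{SetLink}, assume that $\Omega_j=\Omega_1^j$ for $1\leq j\leq N$. Then $H^0_*(\cF^i_n)=U^iE^{n-i}$ whenever $0\leq n-i\leq N$. In particular, $\depth E^n\geq2$ for $n\leq N$.
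\end{lemma}

\emph{Proof}. Fix $n$ and use decreasing induction on $i$. The case $i=n$ is \eqref{Un}. Let $i<n$ and let $\sigma\in H^0_*(\cF^i_n)$. By Lemma~\ref{filtration}, the image of $\sigma$ in $H^0_*(\cF^i_n/\cF^{i+1}_n)$ has the form $\sum_{|\alpha|=i}c_\alpha T^\alpha$ with $c_\alpha\in\Omega_{n-i}=\Omega_1^{n-i}$. Since $E$ maps onto $\Omega_1$, each $c_\alpha$ is the image of an element $c'_\alpha\in E^{n-i}$. Then $\sigma-\sum c'_\alpha T^\alpha$ lies in $H^0_*(\cF^{i+1}_n)$, which equals $U^{i+1}E^{n-i-1}$ by induction. Hence $\sigma\in U^iE^{n-i}$. The last assertion is the case $i=0$. $\blacksquare$\\

The hypothesis of Lemma~\ref{lifting} involves only the line bundle $\cO_Y(1)$, and not the four sections that embed $Y$. In the main result of this section we take $\cO_Y(1)$ to be a power of $\omega$.

\begin{thm}\label{modules}
Let $N\geq1$. Let $Y$ be isomorphic to a smooth plane quartic, and embed $Y$ in $\PP^3$ so that $\cO_Y(1)\cong\omega^{N+1}$. Then every module $E$ as in Setting~\ref{SetLink} satisfies
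$$\depth E^n\geq2\quad\Longleftrightarrow\quad n\leq N.$$
\end{thm}

\emph{Proof}. Such an embedding exists, since one can project the image of $Y$ under the very ample system $|\omega^{N+1}|$ isomorphically to $\PP^3$ \cite[IV.3.5]{Har}. The canonical ring $A=\bigoplus_jH^0(\omega^j)$ is the homogeneous coordinate ring of the plane quartic, so it is generated by $A_1$. Since $[\Omega_n]_t=A_{n+t(N+1)}$, the module $\Omega_1$ lives in degrees $t\geq0$, and
\begin{equation}\label{veronese}
\Omega_n=\bigoplus_{t\in\mathbb Z}A_{n+t(N+1)},\qquad\Omega_1^n=\bigoplus_{t\geq0}A_{n+t(N+1)}.
\end{equation}
These two modules agree for $1\leq n\leq N$. By Lemma~\ref{lifting}, $\depth E^n\geq2$ in this range.

For the converse, consider the nonzero element $1\in A_0=H^0(\omega^{N+1}(-1))$. We claim that it lifts to a section $w\in H^0(\cE^{N+1}(-1))$. It suffices to show that $H^1(\cF^1_{N+1}(-1))=0$. By Lemma~\ref{filtration}, the sheaf $\cF^1_{N+1}(-1)$ has a filtration whose quotients are $\widetilde{U^{N+1}}(-1)$ and direct sums of the line bundles $\omega^{N+1-i}(ib-1)$ on $Y$, for $1\leq i\leq N$. The first quotient has no $H^1$ by \eqref{Un}. Since $b\geq2$, the line bundles have degree larger than $\deg\omega$, so they have no $H^1$ either. This proves the claim.

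Now let $n=N+1+i$ with $i\geq0$. The product $wT_1^i$ is an element of $H^0_*(\cF^i_n)$ of degree $-ib-1$. By Lemma~\ref{filtration}, its image in $H^0_*(\cF^i_n/\cF^{i+1}_n)$ is nonzero. On the other hand, by Lemma~\ref{structure}(a) the module $E$ is generated by the $T_j$, which have degree $-b$, together with elements of nonnegative degree. A product of $n$ such generators with at most $i$ factors among the $T_j$ has degree at least $-ib$. Hence
$$[E^n]_{-ib-1}\subseteq U^{i+1}E^{n-i-1}\subseteq H^0_*(\cF^{i+1}_n).$$
Therefore $wT_1^i$ lies in $H^0_*(\cE^n)$ but not in $E^n$, and $\depth E^n=1$. $\blacksquare$\\

The case of rank one answers Question~\ref{Q}(a).\\

\emph{Proof of Theorem~\ref{A}}. Let $Y$ be as in Theorem~\ref{modules}, let $e=1$, and choose $f_1,f_2$ as in Lemma~\ref{general}. Then $P=(f_1,f_2):I_Y$ is the ideal of a smooth irreducible curve. By Lemma~\ref{structure}(d), $E^n\cong P^n$ up to a shift. The curve is locally a complete intersection, so $\m$ is the only possible embedded prime of $P^n$. Thus $P^n=P^{(n)}$ if and only if $\depth P^n\geq2$. By Theorem~\ref{modules}, this holds if and only if $n\leq N$.

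For the second assertion, let $R'=R[y_1,\ldots,y_{d-4}]$ and $P'=PR'+(y_1,\ldots,y_{c-2})$. This is a prime of height $c$. Over the subring $R''=R[y_{c-1},\ldots,y_{d-4}]$, the module $R'/(P')^n$ is a finite direct sum of modules $R''/P^jR''$ with $1\leq j\leq n$, and every such $j$ occurs. The primes of $R'$ that contain $y_1,\ldots,y_{c-2}$ correspond bijectively to the primes of $R''$. Hence $(P')^n$ is primary if and only if $P^j$ is primary for all $j\leq n$, that is, if and only if $n\leq N$. $\blacksquare$\\

In higher rank we obtain the same phenomenon for vector bundles.

\begin{cor}\label{bundles}
Let $N\geq1$ and $e\geq3$. There is a graded module $E$ of rank $e$ over $k[x_0,\ldots,x_3]$, free on the punctured spectrum, such that $E^n$ is reflexive if and only if $n\leq N$.
\end{cor}

\emph{Proof}. Apply Theorem~\ref{modules} with general forms $f_1,\ldots,f_{e+1}$ of large degree. By Lemma~\ref{general}(b) and Lemma~\ref{structure}(c), the sheaf $\cE$ is locally free, and hence so is every $\cE^n$. Thus $E^n$ is reflexive if and only if $\depth E^n\geq2$. $\blacksquare$\\

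The criteria of \cite{JU,GNN,Cos} suggest allowing the bound in Question~\ref{Q}(a) to depend on the reduction number as well. This does not change the answer.

\begin{cor}\label{reduction}
For $N\geq3$, the prime $P\subset k[x_0,\ldots,x_3]$ constructed above contains an ideal $J$, generated by four forms, such that $P^4=JP^3$.
\end{cor}

\emph{Proof}. Identify $P$ with $E$. Choose $v_1,v_2\in E$ of degree zero whose images in $A_1$ are a system of parameters of $A$, and let $J=U+Rv_1+Rv_2$. Since $A$ is a quartic hypersurface ring, $A_j=v_1A_{j-1}+v_2A_{j-1}$ for $j\geq4$. By \eqref{veronese} it follows that $\Omega_1^4=v_1\Omega_1^3+v_2\Omega_1^3$. Hence $E^4\subseteq v_1E^3+v_2E^3+H^0_*(\cF^1_4)$. Finally, $H^0_*(\cF^1_4)=UE^3$ by Lemma~\ref{lifting}. $\blacksquare$

\section{Normal Rees algebras in dimension three}\label{SecNormal}

We now turn to parts (b) and (c) of Question~\ref{Q}. As in the previous section, the idea is to make the powers of an ideal reflect the multiplication of sections on an abstract curve.

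\begin{set}\label{SetNormal}
Let $R=k[x,y,z]$. Let $Y$ be a smooth projective curve, not necessarily connected. Let $\cL$ be an ample line bundle on $Y$, and let $V\subseteq H^0(Y,\cL)$ be a subspace without base points. Denote by $\varphi$ the finite morphism from $Y$ to projective space defined by $V$, and by $V^n\subseteq H^0(Y,\cL^n)$ the span of all products of $n$ elements of $V$.
\end{set}

The first step is to choose a suitable plane model of $Y$.

\begin{lemma}\label{planemodel}
In the situation of Setting~\ref{SetNormal}, there is a morphism $\nu\colon Y\to\PP^2$ which is the normalization of a reduced plane curve $C$ with at most nodes, and which has the following properties for $v\gg0$. Here $\cL^j(v)=\cL^j\otimes\nu^*\cO(v)$.
\begin{itemize}
\item[(a)] $H^1(Y,\cL^j(v))=0$ for all $j\geq0$.
\item[(b)] The map $V^j\otimes_kR_v\to H^0(Y,\cL^j(v))$ is surjective for all $j\geq1$.
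\end{itemize}
\end{lemma}

\emph{Proof}. Let $Z\subset Y\times Y$ be the set of pairs $(p,p')$ with $p\neq p'$ and $\varphi(p)=\varphi(p')$. Since $\varphi$ is finite, $\dim Z\leq1$. We first choose $\nu$ so that it identifies no pair in $Z$.

Embed a component of $Y$ in $\PP^3$. Projection from a general point maps it birationally onto a curve with at most nodes \cite[IV.3.10 and its proof]{Har}. The secant lines spanned by pairs in $Z$ sweep out a set of dimension at most two, so a general projection identifies no such pair. Next, move the images of the components one at a time by general elements of $\mathrm{PGL}_3$. This group acts transitively on points with a tangent direction, so each new curve meets the union of the previous ones transversally, at points that are smooth on both. Moreover, carrying a given point to another given point is a condition of codimension two on $\mathrm{PGL}_3$. Hence no pair in $Z$ is identified in this step either.

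Property (a) holds as soon as $\nu^*\cO(v)$ has larger degree than the canonical sheaf on every component. For (b), we observe that the map $V\otimes_k\cO_{\PP^2}\to\nu_*\cL$ is surjective. At a smooth point of $C$ this holds because $V$ has no base points. At a node with preimages $p,p'$, the fiber of $\nu_*\cL$ is the direct sum of the fibers of $\cL$ at $p$ and $p'$, and $V$ maps onto it because $\varphi(p)\neq\varphi(p')$. Serre's vanishing theorem now gives (b) for $j=1$ and $v\gg0$.

Two general elements of $V$ have no common zero. They yield exact sequences
$$0\to\cL^{j-2}(v)\to\cL^{j-1}(v)^{\oplus2}\to\cL^j(v)\to0.$$
By (a), it follows that $H^0(\cL^j(v))=V\cdot H^0(\cL^{j-1}(v))$ for all $j\geq2$. Hence (b) holds for all $j$, with the same bound on $v$. $\blacksquare$\\

We next place $Y$ on a rational surface. Let $F\in R$ be the equation of $C$, and let $S_0$ be the blow-up of $\PP^2$ at the nodes of $C$. The strict transform of $C$ is $Y$. Fix $u\geq1$ so large that Lemma~\ref{planemodel} holds for all $v\geq u$ and that the line bundle
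$$\cO_{S_0}(Y)|_Y\otimes\cL^{-1}(u)$$
is very ample. In its linear system choose a reduced divisor $D$ that avoids the preimages of the nodes, and let $S$ be the blow-up of $S_0$ at the points of $D$.

Thus $S$ is the blow-up of $\PP^2$ at distinct points $p_1,\ldots,p_q$ of $C$. Let $G_i$ be the exceptional curve over $p_i$, let $\mu_i\in\{1,2\}$ be the multiplicity of $C$ at $p_i$, and let $H$ be the pullback of a line. We identify $Y$ with the strict transform of $C$ in $S$, and put
$$\delta=\deg F+u,\qquad L=Y+uH\sim\delta H-\sum_i\mu_iG_i.$$
By the choice of $D$ we have $\cO_S(Y)|_Y\cong\cL(-u)$. Hence $\cO_S(L)|_Y\cong\cL$, and we fix such an isomorphism. For $j,v\geq0$, let
$$B_{j,v}=H^0(S,jL+vH).$$
This is the space of forms of degree $j\delta+v$ with multiplicity at least $j\mu_i$ at every $p_i$. Finally, let $W\subseteq B_{1,0}$ be the preimage of $V$ under restriction to $Y$.

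\begin{lemma}\label{surface}
With the notation above, the following statements hold.
\begin{itemize}
\item[(a)] For $j\geq0$ and $v\geq u$, one has $H^1(S,jL+vH)=H^2(S,jL+vH)=0$ and $B_{j,v}=W^jR_v$.
\item[(b)] For $n\geq1$, one has $H^1(S,nL)\cong H^1(Y,\cL^n)$, $H^2(S,nL)=0$, and
$$B_{n,0}/W^n\cong H^0(Y,\cL^n)/V^n.$$
\end{itemize}
\end{lemma}

\emph{Proof}. For $j\geq1$ and $v\geq0$, restriction to $Y$ gives an exact sequence
$$0\to\cO_S\big((j-1)L+(v+u)H\big)\xrightarrow{\ F\ }\cO_S(jL+vH)\to\cL^j(v)\to0.$$
We have $H^i(S,vH)=H^i(\PP^2,\cO(v))=0$ for $i>0$ and $v\geq 0$. So the vanishing in (a) follows from Lemma~\ref{planemodel}(a) by induction on $j$. It applies to the left term of the sequence for every $v\geq0$. This proves the cohomological statements in (b), and gives exact sequences
\begin{equation}\label{sections}
0\to F\cdot B_{j-1,v+u}\to B_{j,v}\to H^0(Y,\cL^j(v))\to0
\end{equation}
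for all $j\geq1$ and $v\geq0$. In particular, $W$ maps onto $V$ and contains $F\cdot R_u$.

We prove that $B_{j,v}=W^jR_v$ for $v\geq u$ by induction on $j$, the case $j=0$ being clear. If $j\geq 1$, the induction hypothesis shows that for every $v\geq0$
\begin{equation}\label{kernel}
F\cdot B_{j-1,v+u}=(F\cdot R_u)\,W^{j-1}R_v\subseteq W^jR_v.
\end{equation}
If $v\geq u$, then $W^jR_v$ also maps onto $H^0(Y,\cL^j(v))$, by Lemma~\ref{planemodel}(b). Hence $W^jR_v=B_{j,v}$ by \eqref{sections}.

Finally, take $j=n$ and $v=0$. By \eqref{kernel}, the space $W^n$ contains the kernel in \eqref{sections}. Its image in $H^0(Y,\cL^n)$ is $V^n$, which gives the last isomorphism. $\blacksquare$\\

This leads to the main result of the section.

\begin{thm}\label{transfer}
In the situation of Setting~\ref{SetNormal}, there is an $\m$-primary homogeneous ideal $I\subset R$ with $\ol e_3(I)=0$ such that for all $n\geq1$
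$$\ol{I^n}/I^n\cong H^0(Y,\cL^n)/V^n\qquad\text{and}\qquad\ol P_I(n)-\lambda(R/\ol{I^n})=h^1(Y,\cL^n).$$
\end{thm}

\emph{Proof}. Let $I=(W)+\m^{\delta+1}$, and let $K_n$ be the ideal that Lemma~\ref{valuations} attaches to the $p_i$, the $\mu_i$ and $\delta$. For $0\leq a\leq n$ we have
$$[K_n]_{n\delta+a}=B_{n-a,\,a(\delta+1)}\qquad\text{and}\qquad[I^n]_{n\delta+a}=W^{n-a}R_{a(\delta+1)}.$$
If $a\geq1$, then $a(\delta+1)\geq u$, and the two spaces agree by Lemma~\ref{surface}(a). Hence $K_n/I^n$ is concentrated in degree $n\delta$. By Lemma~\ref{surface}(b),
$$K_n/I^n=B_{n,0}/W^n\cong H^0(Y,\cL^n)/V^n.$$

We show that $K_n=\ol{I^n}$. The linear system $W$ has no base points on $S$: there are none outside $Y$ because $F\cdot R_u\subseteq W$, and there are none on $Y$ because $W$ restricts to $V$. Therefore the section ring $\bigoplus_{n\geq0}B_{n,0}$ is a finite module over its subring $\bigoplus_{n\geq0}W^n$. Thus every $w\in B_{n,0}$ satisfies an equation $w^r+c_1w^{r-1}+\cdots+c_r=0$ with $c_i\in W^{in}\subseteq I^{in}$. So $I^n\subseteq K_n\subseteq\ol{I^n}$. As $K_n$ is integrally closed, it equals $\ol{I^n}$.

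It remains to compute lengths. The Riemann-Roch Theorem on $S$ gives
$$\chi(S,jL+vH)=\dim_kR_{j\delta+v}-\sum_i\binom{j\mu_i+1}{2}.$$
We add the codimensions of $K_n$ in all degrees and use the cohomology computed in Lemma~\ref{surface}. This yields
$$\lambda(R/\ol{I^n})=\binom{n\delta+2}{3}+\sum_{j=1}^n\sum_i\binom{j\mu_i+1}{2}-h^1(Y,\cL^n).$$
The last term vanishes for $n\gg0$. The other terms form a polynomial in $n$ without constant term. This polynomial is therefore $\ol P_I$, and $\ol e_3(I)=0$. $\blacksquare$\\

To deduce Theorem~\ref{B}, it is enough to use curves on a quadric.\\

\emph{Proof of Theorem~\ref{B}}. For any ideal $I$, the module $M=\bigoplus_n\ol{I^n}/I^n$ is finite over $\cR(I)$. Hence $M_{n+1}=I\cdot M_n$ for $n\gg0$. So either $M_n=0$ for all large $n$, or $M_n\neq0$ for all large $n$. This shows that $\Sigma$ must be finite or cofinite.

For the converse we may assume that $\Sigma\neq\emptyset$, since otherwise $I=\m$ works. Let $X=\PP^1\times\PP^1$. For $\sigma\geq1$, let $Y_\sigma$ be a smooth curve in $|\cO_X(\sigma,\sigma+2)|$. Let $\cL$ be the restriction of $\cO_X(1,1)$, and let $V$ be the image of $H^0(\cO_X(1,1))$. For $n\geq1$ we have
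$$H^0(Y_\sigma,\cL^n)/V^n\cong H^1\big(X,\cO_X(n-\sigma,n-\sigma-2)\big).$$
By the K\"unneth formula, this is nonzero if and only if $n=\sigma$. Similarly, for $\tau\geq1$, let $Y'_\tau$ be a smooth curve in $|\cO_X(\tau,2)|$. Let $\cL$ be the restriction of $\cO_X(1,0)$, which has degree two, and let $V$ be the image of $H^0(\cO_X(1,0))$. Then
$$H^0(Y'_\tau,\cL^n)/V^n\cong H^1\big(X,\cO_X(n-\tau,-2)\big),$$
which is nonzero if and only if $n\geq\tau$.

If $\Sigma$ is finite, let $Y$ be the abstract disjoint union of the $Y_\sigma$ with $\sigma\in\Sigma$. If $\Sigma$ contains all integers $n\geq\tau$, let $Y$ be the disjoint union of $Y'_\tau$ and of the $Y_\sigma$ with $\sigma\in\Sigma$ and $\sigma<\tau$. In both cases let $V$ be the direct sum of the spaces chosen on the components. Then $H^0(Y,\cL^n)/V^n$ is the direct sum of the corresponding quotients, so it is nonzero exactly for $n\in\Sigma$. Theorem~\ref{transfer} now provides the ideal $I$, with $\ol e_3(I)=0$.

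Finally, take $\Sigma=\{r\}$ with $r\geq3$, localize at $\m$, and let $J$ be a minimal reduction of $I$. Then $J$ is a parameter ideal with $\ol{J^n}=\ol{I^n}$ for all $n$, so $\ol e_3(J)=0$. However,
$$J^{r-2}\,\ol{J^2}\subseteq J\,\ol{J^{r-1}}=JI^{r-1}\subseteq I^r\subsetneq\ol{J^r}.$$
This contradicts Itoh's conjecture. $\blacksquare$\\

Since $r$ is arbitrary, the vanishing of $\ol e_3$ places no bound at all on the reduction number of the filtration $\{\ol{J^n}\}$.

One might still hope that $\ol e_3(I)=0$ forces $\cR(I)$ to be Cohen-Macaulay when $\cR(I)$ is normal. The corresponding statement for the associated graded ring $\mathcal G(I)$ was announced in \cite{Put}. Our last result is incompatible with that statement, so we give an example that is independent of Theorem~\ref{transfer} and can be checked by hand.

\begin{prop}\label{explicit}
Let $f,g\in R=k[x,y,z]$ be quartics that meet in sixteen distinct points, for instance $x^4-z^4$ and $y^4-z^4$ if $\operatorname{char}k\neq2$. Let
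$$I=(f,g)\,\m+\m^6.$$
Then all powers of $I$ are integrally closed and $\ol e_3(I)=0$, but neither $\mathcal G(I)$ nor $\cR(I)$ is Cohen-Macaulay.
\end{prop}

\emph{Proof}. Apply Lemma~\ref{valuations} to the sixteen points, with all $\mu_i=1$, with $\delta=5$, and with $W=[(f,g)]_5$. It gives
$$[I^n]_{5n+a}=[(f,g)^{n-a}]_{5n+a}\qquad\text{for }0\leq a\leq n.$$
The powers of the complete intersection $(f,g)$ are unmixed, so the forms in $(f,g)^j$ are exactly those with multiplicity at least $j$ at the sixteen points. Hence $I^n=K_n$, and $I^n$ is integrally closed.

For $j\geq1$, the resolution
$$0\to R(-4j-4)^{j}\to R(-4j)^{j+1}\to(f,g)^j\to0$$
shows that $R/(f,g)^j$ has dimension $16\binom{j+1}{2}$ in every degree $t\geq4j+2$. For $j=n-a\geq1$, the degree $5n+a=5j+6a$ lies in this range unless $j=1$ and $a=0$. In that case the dimension is $21-6=15$ instead of $16$. Therefore $\lambda(R/I)=35+15=50$, while
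$$\lambda(R/I^n)=\binom{5n+2}{3}+16\binom{n+2}{3}\qquad\text{for }n\geq2.$$
This polynomial vanishes at $n=0$, so $\ol e_3(I)=0$. Its value at $n=1$ is $51$. It follows that the Hilbert series of $\mathcal G(I)$ is
$$\frac{51+80t+10t^2-(1-t)^4}{(1-t)^3}=\frac{50+84t+4t^2+4t^3-t^4}{(1-t)^3}.$$
If $\mathcal G(I)$ were Cohen-Macaulay, the numerator would be the Hilbert series of an Artinian reduction, and it could not have a negative coefficient. Hence $\mathcal G(I)$ is not Cohen-Macaulay. By \cite{Hun82}, neither is $\cR(I)$. $\blacksquare$

\end{document}
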